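\documentclass{amsart}
\usepackage{amssymb}

\title{Hilbert schemes and exotic Verlinde rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
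\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

The Verlinde ring of a loop group is defined by the fusion of
representations, but it can be written down without mentioning them.
Freed, Hopkins and Teleman~\cite{FHT} identify it with the twisted
equivariant $K$-theory of a compact Lie group $G$.  For connected $G$
with torsion free fundamental group they show that this ring is
$R(G)/I^\tau$, where $I^\tau$ consists of the characters vanishing on a
certain finite set of conjugacy classes.  They also place it at the end
of a spectral sequence which begins with
\begin{equation}\label{eq:fht}
\Tor^{K^G_*(\Omega G)}\bigl(R(G),R(G)\bigr).
\end{equation}
The level $\tau$ enters~\eqref{eq:fht} only through the position of one
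module relative to the other.

There are Verlinde rings which this theory does not reach.  The best
known belongs to the Drinfeld center of the Haagerup category, whose
modular data were found by Izumi~\cite{Iz} and simplified by Evans and
Gannon~\cite{EG11}.  It is the standard example of a three dimensional
topological field theory which is not a Chern--Simons
theory~\cite{HRW,Te}.  It is now known to lie in infinite families, the
centers of the Haagerup--Izumi and near-group
categories~\cite{Hu,RW,GSY,GRW}.  It has further been
proposed~\cite{Lie} that these are the first cases of modular data
modelled on the finite reductive groups, with a real quadratic unit in
place of the order of the field.  Evans and Gannon have long sought to
carry the $K$-theoretic description beyond loop groups~\cite{EG09}.  The
purpose of this paper is to give the exotic rings a description of the
same kind as in~\cite{FHT}, over the integers, and for $GL_r$ in every
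rank.

The clue is the geometry of~\eqref{eq:fht} for $G=U(r)$.  Let $H$ be the
Hilbert scheme of $r$ points on the torus $\Gm^2$, over $\Z$.  The
spectrum of $K^G_*(\Omega G)$ is a universal centralizer~\cite{BFM},
which for $U(r)$ is an open subset of $H$.  The group $SL_2(\Z)$ acts on
$H$, the level $k$ is the shear
$\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$, and
\eqref{eq:fht} is the intersection of a Lagrangian subscheme with its
image under the shear.  We replace the shear by a \emph{hyperbolic}
element $\gamma\in SL_2(\Z)$, one with $|\tr\gamma|>2$, and intersect
the graph of $\gamma$ with the diagonal.

In \S\ref{sec:levels} we attach to $r$ and $\gamma$ a finite set of
labels and a pair of modular matrices $S$, $T$.  Write $\Ver_r(\gamma)$
for the free abelian group on the labels.  Verlinde's formula defines a
product on $\Ver_r(\gamma)\otimes\C$.  For $r=1$ this is abelian
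Chern--Simons theory, and for $r=2$ one obtains the rings of Evans and
Gannon.  Our main result is the following.

\begin{thm}\label{thm:main}
Let $\gamma\in SL_2(\Z)$ be hyperbolic and let $r\ge1$.  Write
$\cO_\Delta$ and $\cO_\gamma$ for the structure sheaves of the diagonal
and of the graph of $\gamma$ in $H\times H$.  Then $\Ver_r(\gamma)$ is
closed under the Verlinde product, and
\[
H^i\bigl(H\times H;\cO_\Delta\otimes^L\cO_\gamma\bigr)\approx
\begin{cases}
\Ver_r(\gamma)& i=0\\
0& i\ne0,
\end{cases}
\]
the isomorphism in degree zero being one of rings.  Moreover
\[
\Ver_r(\gamma)\approx\cW/I^\gamma,
\]
where $\cW$ is the ring of Wilson lines for $GL_r$ on the mapping torus
of $\gamma$, and $I^\gamma$ is the ideal of those which vanish on the
Verlinde representations.
\end{thm}

The terms in the last assertion are defined as follows.  Put
$\Lambda=\Z^2$.  The mapping torus of $\gamma$ is a $3$-manifold with
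fundamental group $\pi=\Lambda\rtimes\langle\gamma\rangle$.  A
\emph{Verlinde representation} of $\pi$ is one of the form
$\C[\Lambda]/I$, with $I$ a $\gamma$-invariant ideal of colength $r$.
There are finitely many of them, one for each label.  A representation
of $\pi$ is given by three matrices, and we set
$\cW=\Z[GL_r^3]^{GL_r}$.  By Donkin's theorem~\cite{Do}, $\cW$ is
generated by the coefficients of the characteristic polynomials of words
in the three matrices and their inverses.  Thus $\cW$ and $I^\gamma$
take the places of $R(G)$ and $I^\tau$.

For the Haagerup center one takes $r=2$ and
$\gamma=\left(\begin{smallmatrix}10&3\\3&1\end{smallmatrix}\right)$.
Its Verlinde ring is the degree zero part of $\Ver_2(\gamma)$ for a
natural grading, and each of its twelve simple objects is an explicit
polynomial in traces and determinants of $2\times2$ matrices
(Example~\ref{eg:two}).  So although the Haagerup theory is not a gauge
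theory, its fusion ring is a ring of Wilson lines.

The theorem has consequences which are hard to see in the matrix $S$.
All the Verlinde coefficients are integers.  There are ring
homomorphisms $\Ver_r(\gamma^m)\to\Ver_r(\gamma)$, which resemble the
restriction of characters from $GL_r(\mathbb F_{q^m})$ to
$GL_r(\mathbb F_q)$.  In rank two, when $\gamma$ is not scalar modulo
any prime, the ring is a local complete intersection.  We also prove a
reciprocity law between the two kinds of level
(Theorem~\ref{thm:recip}).  It expresses the trace of $\gamma$ on the
complexified twisted $K$-theory of $U(r)$ at level $k$ as a weighted sum
of the $k$th powers of the twists at level $\gamma$.

The result falls short of a complete theory in two respects.  For
$r\ge3$ we do not prove that the Verlinde coefficients are non-negative,
and we do not construct modular categories realizing them.  And we treat
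only the general linear groups, since the argument depends on the
smoothness of the Hilbert scheme.

Several of the ingredients come from elsewhere.  The idea that the
labels of an exotic theory are flat connections on a $3$-manifold is due
to physicists~\cite{CGK}.  For torus bundles in rank two it is developed
by Gang and Kim~\cite{GK} and by Evans~\cite{Ev}.  Our matrices $S$ and
$T$ follow the pattern of Green's character theory of
$GL_r(\mathbb F_q)$~\cite[Ch.~IV]{Mac}, in the spirit of~\cite{Lie}, and
we claim no priority for them.  The resolution of the diagonal in
\S\ref{sec:diagonal} is a multiplicative form of those of
Ellingsrud--Str\o mme~\cite{ES} and Nakajima~\cite{Na98}.  The duality
argument of \S\ref{sec:rings} is familiar for proper
categories~\cite{Po}.  The deepest input is Haiman's theorem on the
isospectral Hilbert scheme~\cite{Ha}, which we need only over $\C$.

The paper is organized as follows.  Section~\ref{sec:examples} works out
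some examples by hand.  Section~\ref{sec:levels} defines the matrices
$S$ and $T$ at a hyperbolic level.  In \S\ref{sec:rings} we list the
formal properties of the ring of functions on a derived fixed point
scheme, and only these properties are used in the computation, which
occupies \S\ref{sec:computation}.  An appendix evaluates the Gauss sums
that we need.

\numberwithin{equation}{section}

\section{Verlinde rings by example}\label{sec:examples}

Let $X=\Spec\Z[\Lambda]=\Gm^2$.  Write $z^u$ for the monomial
corresponding to $u\in\Lambda$, and $z_1$, $z_2$ for the coordinates.
The group $SL_2(\Z)$ acts on functions by $\gamma z^u=z^{\gamma u}$, and
so it acts on $X$ and on $H=\Hilb^r(X)$.  Let $\omega$ be the
determinant form on $\Lambda$, and put $e(t)=\exp(2\pi it)$.  We
identify $b\in\Omega=\Lambda\otimes\Q/\Z$ with the torsion point of
$X(\C)$ at which
\[
z^u(b)=e(\omega(u,b)).
\]
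This identification is equivariant.

\begin{eg}\label{eg:loop}
Let $C_k\subset X$ be the curve $z_2=z_1^k$, which is the image of $C_0$
under a shear.  The scheme $\Hilb^r(C_0)$ is $\Spec R(U(r))$.  For
$k\ge r$ its intersection with $\Hilb^r(C_k)$ parameterizes the monic
divisors of $z_1^k-1$ of degree $r$.  The coordinate ring of the
intersection is free of rank $\binom kr$ over $\Z$, and \'etale over
$\Q$.  It is therefore the quotient of $R(U(r))$ by the characters
vanishing on the matrices whose eigenvalues are distinct $k$th roots of
unity.  By~\cite[\S4.2]{FHT} this is $K^{\tau+r}_{U(r)}(U(r))$, for the
ungraded twisting $\tau$ whose bilinear form is $k$ times the standard
one.
\end{eg}

\begin{eg}
Let $\gamma$ be hyperbolic and $r=1$.  The fixed scheme of $\gamma$ on
$X$ is the spectrum of the group ring of the finite group
$\Lambda/(\gamma-1)\Lambda$.  This is the Verlinde ring of an abelian
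Chern--Simons theory.
\end{eg}

\begin{eg}\label{eg:two}
Let $A_+$ and $A_-$ be abelian groups of odd orders $n$ and $n+4$, with
non-degenerate symmetric bicharacters $\beta_\pm$.  Introduce labels
$\one$, $\mathsf b$, $\mathsf c_a=\mathsf c_{-a}$ for $0\ne a\in A_+$,
and $\mathsf d_b=\mathsf d_{-b}$ for $0\ne b\in A_-$.  With $x=n^{-1/2}$
and $y=(n+4)^{-1/2}$ form the block matrix
\begin{equation}\label{eq:EG}
\begin{pmatrix}
\frac{x+y}2&\frac{x-y}2&x&-y\\[2pt]
\frac{x-y}2&\frac{x+y}2&x&y\\[2pt]
x&x&x(\beta_++\bar\beta_+)&0\\[2pt]
-y&y&0&y(\beta_-+\bar\beta_-)
\end{pmatrix}.
\end{equation}
After changing the sign of $y$ this is the $S$-matrix of Evans and
Gannon~\cite{EG11,EG14}.  For $A_+=(\Z/3)^2$ and $A_-=\Z/13$, with
suitable $\beta_\pm$, it is that of the Haagerup center.  Changing the
sign of $y$, or the bicharacters, only permutes and rescales the
columns, and so has no effect on the fusion rules.

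Now let $\tr\gamma=n+2$ and $A_\pm=\ker(\gamma\mp1)\subset\Omega$.  Let
$\epsilon>1$ be an eigenvalue of $\gamma$, so that
$(x+y)/(x-y)=\epsilon$.  There are three kinds of invariant subschemes
of $X_\C$ of length two whose points sum to zero: the two double points
at the origin along the eigenlines of $\gamma$, the pairs $\{\pm a'\}$
in $A_+$, and the pairs $\{\pm b'\}$ in $A_-$.  Here are the values of
some Wilson lines on the corresponding representations of $\pi$.
\[
\begin{array}{c|ccc}
&\text{double points}&\{\pm a'\}&\{\pm b'\}\\ \hline
\det\gamma&\epsilon^{\mp1}&1&-1\\
\tr(z^u)\tr(z^{-u}\gamma)-\tr\gamma&1+\epsilon^{\mp1}&
(z^{2u}+z^{-2u})(a')&0\\
\tr(z^v\gamma)-\tr(z^v)&\epsilon^{\mp1}-1&0&-(z^v+z^{-v})(b')
\end{array}
\]
For suitable $u$ and $v$ these are the rows $\mathsf b$, $\mathsf c_a$
and $\mathsf d_b$ of~\eqref{eq:EG}, divided by the first row.

For $\gamma=\left(\begin{smallmatrix}\nu&1\\1&0\end{smallmatrix}\right)^2$
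with $\nu$ odd one finds $A_+=(\Z/\nu)^2$ and $A_-=\Z/(\nu^2+4)$.  The
Haagerup case is $\nu=3$.  Here $\gamma\equiv1$ modulo $3$, so the fixed
scheme contains a whole projective line in characteristic $3$.  This is
why Theorem~\ref{thm:main} is stated for the derived intersection.
\end{eg}

\begin{eg}
Take $r=3$ and
$\gamma=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.  On
$\Omega$ there is one fixed point, and there are two orbits of length
two and five of length three.  Counting the three invariant triple
points at the origin, there are ten Verlinde representations.  On one of
them the ten basis elements take the values
\[
1,\quad \epsilon+\epsilon^2,\quad \epsilon^3,\quad
\epsilon^3-1\ (\text{twice}),\quad
(\epsilon-1)(\epsilon^2-1)\ (\text{five times}),
\]
as one checks from Lemma~\ref{lem:chi}.  These are character degrees of
$GL_3(\mathbb F_q)$, evaluated at $q=\epsilon=(3+\sqrt5)/2$.
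\end{eg}

\section{Hyperbolic levels}\label{sec:levels}

From now on $\gamma$ is hyperbolic.  Let $\epsilon$ be its eigenvalue
with $|\epsilon|>1$, and let $\eta=\pm1$ be the sign of $\epsilon$.  Fix
a square root of $\epsilon$, positive if $\eta=1$, and put
\[
\delta_m=\epsilon^{m/2}-\epsilon^{-m/2}.
\]
Then $|\det(1-\gamma^m)|=|\delta_m|^2=\eta^m\delta_m^2$.

\subsection{Periodic points}

Let $\Omega_m\subset\Omega$ be the group of points fixed by $\gamma^m$.
It has order $|\delta_m|^2$, and it is the whole fixed set of $\gamma^m$
on $X(\C)$.  Let $Q:\Lambda\to\Z/2$ be the function equal to $0$ on
$2\Lambda$ and to $1$ elsewhere.  It is invariant under $SL_2(\Z)$, and
$Q(u+v)=Q(u)+Q(v)+\omega(u,v)$.  For $a,b\in\Omega_m$ choose a lift
$\tilde a\in\Lambda\otimes\Q$, put $u=(\gamma^m-1)\tilde a\in\Lambda$,
and set
\begin{equation}\label{eq:forms}
\langle a,b\rangle_m=z^u(b),\qquad
q_m(a)=(-1)^{Q(u)}e\bigl(\tfrac12\omega(u,\tilde a)\bigr).
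\end{equation}

\begin{lem}\label{lem:forms}
The function $q_m$ is a well defined $\gamma$-invariant quadratic form
on $\Omega_m$.  Its bicharacter is $\langle\ ,\ \rangle_m$, which is
non-degenerate.  One has $q_{jm}=q_m^j$ on $\Omega_m$, and there is a
number $\zeta$ of modulus one with
\[
\sum_{a\in\Omega_m}q_m(a)=\zeta^m\delta_m\qquad\text{for all }m.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:fiber}, $q_m(a)$ is the scalar by which $\gamma^m$
acts on the fiber at $a$ of an equivariant line bundle.  So $q_m$ is
well defined and invariant, and $q_{jm}=q_m^j$.  It is visibly even.  If
$v=(\gamma^m-1)\tilde b$, the invariance of $\omega$ gives
$\omega(v,\tilde a)=\omega(u,\tilde b)+\omega(u,v)$, and hence
$q_m(a+b)=q_m(a)q_m(b)\langle a,b\rangle_m$.  The map $a\mapsto u$ is an
isomorphism of $\Omega_m$ with $\Lambda/(\gamma^m-1)\Lambda$, whose
character group is $\Omega_m$.  This proves non-degeneracy.  The last
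assertion is the case $k=1$ of Proposition~\ref{prop:gauss}.
\end{proof}

\subsection{The modular matrices}

We follow~\cite{Mac} for symmetric functions.  The Schur functions,
power sums and complete functions are $s_\lambda$, $p_j$ and $h_j$.  We
write $\psi^\lambda$ for the irreducible characters of the symmetric
groups, $\lambda'$ for the transpose of $\lambda$, and
$n(\lambda)=\sum(i-1)\lambda_i$.

Every orbit $o$ of $\gamma$ on $\Omega$ is finite.  Put
$t_o=\epsilon^{-|o|}$.

\begin{defin}
A \emph{label} of rank $r$ is a family $\lambda=(\lambda_o)$ of
partitions, one for each orbit, with $\sum_o|o|\,|\lambda_o|=r$.  The
label $\one$ has the partition $(r)$ at the orbit $\{0\}$.  The dual of
$\lambda$ is given by $\lambda^*_o=\lambda_{-o}$.
\end{defin}

Take one copy of the ring of integral symmetric functions for each orbit
$o$, with its degrees multiplied by $|o|$, and form the tensor product.
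We define $\Ver_r(\gamma)$ to be the part of degree $r$.  It has the
finite basis
\[
[\lambda]=\prod_o(-1)^{(|o|-1)|\lambda_o|}s_{\lambda_o},
\]
which is orthonormal for the Hall inner product.  If $a\in\Omega_m$ lies
on the orbit $o$, write $p_m(a)$ for the power sum $p_{m/|o|}$ in the
factor indexed by $o$.  The $p_m(a)$ span a complex vector space $P_m$,
and $\bigoplus_r\Ver_r(\gamma)\otimes\C$ is the symmetric algebra on
$\bigoplus_mP_m$.  Define automorphisms $S$ and $T$ of this algebra by
\begin{equation}\label{eq:ST}
Sp_m(a)=\frac1{\delta_m}\sum_{b\in\Omega_m}
\langle a,b\rangle_m^{-1}\,p_m(b),\qquad
Tp_m(a)=q_m(a)\,p_m(a).
\end{equation}

\begin{prop}\label{prop:ST}
In the basis $[\lambda]$ of $\Ver_r(\gamma)\otimes\C$ the matrix $S$ is
unitary and symmetric.  The matrix $T$ is diagonal, with entries
$\theta_\lambda=\prod_oq_{|o|}(o)^{|\lambda_o|}$.  Moreover
\[
S^2[\lambda]=\eta^r[\lambda^*],\qquad (ST)^3=\zeta^rS^2.
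\]
\end{prop}

\begin{proof}
The inner product of $p_m(a)$ and $p_m(b)$ is the number of $j\in\Z/m$
with $\gamma^ja=b$.  So, up to scale, $P_m$ is the $\gamma$-invariant
part of $\ell^2(\Omega_m)$.  On it $T$ is multiplication by $q_m$, and
$S$ is the unitary Fourier transform multiplied by
$|\delta_m|/\delta_m$.  Thus $S$ is unitary and symmetric on $P_m$, and
$S^2p_m(a)=\eta^mp_m(-a)$.  Completing the square and using
Lemma~\ref{lem:forms} gives $STS=\zeta^mT^{-1}ST^{-1}$ on $P_m$.  The
Hall inner product is the one induced on the symmetric algebra, so these
properties pass to degree $r$, with $r$ in place of $m$.  The formula
for $\theta_\lambda$ follows from $q_{jm}=q_m^j$.
\end{proof}

\subsection{The Verlinde product}

For a partition $\lambda$ and $0<|t|<1$ put
\[
\sigma_\lambda(t)=s_\lambda(1,t,t^2,\dots)
=t^{n(\lambda)}\prod_h(1-t^h)^{-1},
\]
where $h$ runs over the hook lengths of $\lambda$
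\cite[I.3, Ex.~2]{Mac}.

\begin{lem}\label{lem:row}
The first row of $S$ is
\[
S_{\one\lambda}=\epsilon^{-r/2}\prod_o
(-1)^{(|o|-1)|\lambda_o|}\sigma_{\lambda_o}(t_o).
\]
In particular none of its entries vanishes.
\end{lem}

\begin{proof}
In the factor indexed by $\{0\}$ we have
$\sum_rh_r=\exp\sum_mp_m(0)/m$.  The image of this under $S$ is
\[
\exp\sum_m\frac1{m\delta_m}\sum_{b\in\Omega_m}p_m(b)
=\prod_o\exp\sum_j\frac{p_j}{j\,\delta_{j|o|}}.
\]
Since $1/\delta_{j|o|}=\epsilon^{-j|o|/2}/(1-t_o^j)$, the result follows
from the Cauchy identity.
\end{proof}

\begin{defin}
For a label $\mu$ let $\chi[\mu]$ be the function
$\lambda\mapsto S_{\mu\lambda}/S_{\one\lambda}$.  Extend $\chi$ linearly
to an isomorphism of $\Ver_r(\gamma)\otimes\C$ with the space of
functions on the labels.  The \emph{Verlinde product} is the one which
corresponds to the pointwise product of functions.
\end{defin}

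Since $S$ is unitary, the structure constants of this product are given
by Verlinde's formula
\begin{equation}\label{eq:verlinde}
N_{\mu\nu}^\kappa=\sum_\lambda
\frac{S_{\mu\lambda}S_{\nu\lambda}\overline{S_{\kappa\lambda}}}
{S_{\one\lambda}}.
\end{equation}
For a function $f$ on the labels put
$\int f=\eta^r\sum_\lambda S_{\one\lambda}^2f(\lambda)$.  By
Proposition~\ref{prop:ST},
\begin{equation}\label{eq:orth}
\int\chi[\mu]\,\chi[\nu^*]=
\begin{cases}1&\mu=\nu\\0&\mu\ne\nu.\end{cases}
\end{equation}

We will need the values of $\chi$ on products of power sums.  For
partitions $\lambda$ and $\rho$ of the same size put
\[
G_\lambda(\rho;t)=
\frac{\psi^\lambda(\rho)}{\sigma_\lambda(t)\prod_j(1-t^{\rho_j})},
\]
and put $G_\lambda(\rho;t)=0$ if the sizes differ.

\begin{lem}\label{lem:chi}
Let $m_1+\dots+m_l=r$ and $a_i\in\Omega_{m_i}$.  Then
\[
\chi\Bigl(\prod_ip_{m_i}(a_i)\Bigr)(\lambda)=
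\sum_{b_i\in\Omega_{m_i}}\ \prod_i\langle a_i,b_i\rangle_{m_i}^{-1}
\prod_oG_{\lambda_o}(\rho_o;t_o),
\]
where $\rho_o$ is the partition with one part $m_i/|o|$ for each $i$
such that $b_i\in o$.
\end{lem}

\begin{proof}
Apply~\eqref{eq:ST} to each factor, expand by
$p_\rho=\sum_\lambda\psi^\lambda(\rho)s_\lambda$, and divide by the
expression in Lemma~\ref{lem:row}.  The signs and the factor
$\epsilon^{-r/2}$ cancel.
\end{proof}

\section{Fixed point rings}\label{sec:rings}

\subsection{Axioms}\label{sec:axioms}

Let $Y$ be a smooth quasi-projective scheme over $\Z$ with an
automorphism $g$, and let $F\subset Y$ be the fixed scheme.  For
$y\in F(\C)$ write $D(y)$ for the determinant of $1-g$ on the cotangent
space of $Y_\C$ at $y$.

\begin{defin}
The pair $(Y,g)$ is \emph{admissible} if $F$ is proper over $\Z$ and
$D(y)\ne0$ for all $y\in F(\C)$.  In that case we put
\[
A(Y)=R\Gamma\bigl(Y\times Y;\cO_\Delta\otimes^L\cO_g\bigr),
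\]
and write $A^i(Y)$ for the cohomology groups of this complex.
\end{defin}

Thus $A(Y)$ is the algebra of functions on the derived fixed scheme
$F^h$, and $A^0(Y)$ is a commutative ring.  A product of admissible
pairs is admissible.  We use three properties of this construction.

\begin{prop}\label{prop:kunneth}
The product $A(Y)\otimes^LA(Y')\to A(Y\times Y')$ is an equivalence.
The complex $A(Y)\otimes\C$ is the ring of functions on the finite set
$F(\C)$, placed in degree zero.
\end{prop}

\begin{prop}\label{prop:trace}
A $g$-equivariant coherent sheaf $\cE$ on $Y$ restricts to a perfect
complex with an automorphism on $F^h$.  The trace of this automorphism
is an element $\tr(g|\cE)\in A^0(Y)$, which is additive in exact
sequences.  Its value at $y\in F(\C)$ is the alternating sum of the
traces of $g$ on the cohomology of the derived fiber of $\cE$ at $y$.
\end{prop}

\begin{prop}\label{prop:dual}
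Let $c\in A^0(Y\times Y)$ be the trace of $g\times g$ on $\cO_\Delta$.
There is a map $\mathrm{ev}:A(Y)\otimes^LA(Y)\to\Z$ in the derived
category of abelian groups for which the composite
\[
A(Y)\xrightarrow{1\otimes c}A(Y)\otimes^LA(Y)\otimes^LA(Y)
\xrightarrow{\mathrm{ev}\otimes1}A(Y)
\]
is the identity.
\end{prop}

They will be applied through the following consequence.

\begin{cor}\label{cor:split}
Suppose that $c=\sum_{i=1}^Nf_i\otimes f_i'$ with
$f_i,f_i'\in A^0(Y)$.  Then $A^j(Y)=0$ for $j\ne0$, and $A^0(Y)$ is a
free abelian group spanned by the $f_i'$.  It is a subring of the ring
of functions on $F(\C)$, and
\[
\sum_{y\in F(\C)}\frac{f(y)}{D(y)}\in\Z
\qquad\text{for all }f\in A^0(Y).
\]
\end{cor}

\begin{proof}
By Proposition~\ref{prop:dual} the identity of $A(Y)$ factors as
$A(Y)\to\Z^N\to A(Y)$.  The first map has components
$\mathrm{ev}(-,f_i)$, and the second is given by the $f_i'$.  Together
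with Proposition~\ref{prop:kunneth} this proves everything except the
last assertion.

The derived fiber of $\cO_\Delta$ at $(y,y')$ is zero if $y\ne y'$, and
is the exterior algebra on the cotangent space if $y=y'$.  So
$c=\sum_yD(y)\,1_y\otimes1_y$, where $1_y$ is the characteristic
function of $y$.  Proposition~\ref{prop:dual} then gives
$\mathrm{ev}(f,1_y)=f(y)/D(y)$, and the sum in question is the integer
$\mathrm{ev}(f,1)$.
\end{proof}

\subsection{Verification of the axioms}

Proposition~\ref{prop:kunneth} follows from the K\"unneth formula, flat
base change, and the transversality of the graph and the diagonal over
$\C$.  For Proposition~\ref{prop:trace}, note that $Y$ is regular, so
that $\cE$ is perfect.  The map $j:F^h\to Y$ comes with a homotopy
$gj\simeq j$, which turns the equivariant structure into an automorphism
of $j^*\cE$.  Traces of endomorphisms of perfect complexes commute with
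pullback, and are additive in cofiber sequences of complexes with
endomorphism.

For Proposition~\ref{prop:dual} we use Hochschild homology with
coefficients in an autoequivalence, $HH(\mathcal C,g)$, of a $\Z$-linear
dg category.  This is a symmetric monoidal functor of the pair
$(\mathcal C,g)$, and it takes exact sequences of categories to cofiber
sequences~\cite[\S\S2--3]{HSS}.  One has
$\Perf(Y)\otimes\Perf(Y)=\Perf(Y\times Y)$ and
$HH(\Perf(Y),g)=A(Y)$.  An equivariant perfect complex is a functor from
$(\Perf(\Z),\mathrm{id})$, and the class which it determines is its
trace~\cite{BFN,BN}.

Let $\Perf_F(Y)$ be the category of perfect complexes supported on $F$.
The graph of $g$ does not meet the diagonal over $Y\setminus F$, so
$HH(\Perf(Y\setminus F),g)=0$.  By the localization sequence
of~\cite{TT}, the inclusion of $\Perf_F(Y)$ in $\Perf(Y)$ induces an
equivalence $HH(\Perf_F(Y),g)\approx A(Y)$.  Since $F$ is proper, there
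is an equivariant functor
\[
\Perf_F(Y)\otimes\Perf(Y)\to\Perf(\Z),\qquad
(\cE,\cE')\mapsto R\Gamma(Y;\cE\otimes^L\cE'),
\]
and we let $\mathrm{ev}$ be the induced map.  The composite
\[
\Perf_F(Y)\xrightarrow{1\otimes\cO_\Delta}
\Perf_F(Y)\otimes\Perf(Y)\otimes\Perf(Y)\longrightarrow\Perf(Y)
\]
is the integral transform with kernel $\cO_\Delta$, and so is
equivariantly isomorphic to the inclusion.  Applying $HH$ gives
Proposition~\ref{prop:dual}.

\section{Computation of the fixed point ring of $H$}
\label{sec:computation}

We now prove Theorem~\ref{thm:main}.  It is the combination of
Theorem~\ref{thm:wilson} and Theorem~\ref{thm:basis}.

\subsection{Notation and fixed points}

We use the following notation.
\begin{itemize}
\item $H=\Hilb^r(X)$.  It is smooth and quasi-projective over $\Z$, of
relative dimension $2r$~\cite{Fo}.
\item $F\subset H$ is the fixed scheme of $\gamma$, and $F^h$ is the
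derived fixed scheme.
\item $V$ is the tautological bundle of rank $r$ on $H$.  It is a
$\gamma$-equivariant quotient algebra of $\cO_H[\Lambda]$, with
invariant unit section $1$.
\end{itemize}
The fibers of $V$ at the points of $F(\C)$ are the Verlinde
representations.

Let $b$ be a point of an orbit $o\subset\Omega$.  The germs
$\log(z^u/z^u(b))$ depend linearly on $u$.  Taking for $u$ two
eigenvectors of $\gamma$ in $\Lambda\otimes\R$, we obtain analytic
coordinates $x$, $y$ at $b$ on which $\gamma^{|o|}$ acts by $t_o^{-1}$
and $t_o$ respectively.  For a partition $\lambda$, let $I_\lambda$ be
the monomial ideal whose quotient has the basis $x^iy^j$,
$0\le j<\lambda_{i+1}$.  A label $\lambda$ determines a point of
$F(\C)$, namely the subscheme with ideal $I_{\lambda_o}$ at each point
of each orbit $o$.

\begin{lem}\label{lem:fixed}
The pair $(H,\gamma)$ is admissible, and the construction above
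identifies $F(\C)$ with the set of labels.  Moreover
\begin{equation}\label{eq:weight}
S_{\one\lambda}^2=\frac{(-1)^r}{\det(\gamma|V_\lambda)\,D(\lambda)}.
\end{equation}
\end{lem}

\begin{proof}
The Hilbert--Chow morphism $H\to\Sym^rX$ is proper and equivariant.  The
fixed locus in $\Sym^rX$ is, as a set, the image of the fixed schemes of
the $w\gamma$ on $X^r$, for $w\in\fS_r$.  Each of these is finite over
$\Z$, because $w\gamma-1$ is injective on $\Lambda^r$.  Hence $F$ is
proper.

An invariant finite subscheme of $X_\C$ is supported on periodic points,
and so on $\Omega$.  At $b\in o$ its ideal is spanned by eigenvectors of
$\gamma^{|o|}$.  Each eigenspace in $\C[[x,y]]$ is generated over
$\C[[xy]]$ by one monomial, so the ideal is monomial.  This identifies
$F(\C)$ with the set of labels.

The weights of $(t^{-1},t)$ on the tangent space to the Hilbert scheme
of $\C^2$ at $I_\lambda$ are $t^{\pm h}$, where $h$ runs over the hook
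lengths~\cite[Prop.~5.8]{Na99}.  Since $\gamma$ permutes the points of
an orbit cyclically,
\[
D(\lambda)=\prod_o\prod_h(1-t_o^h)(1-t_o^{-h})\ne0,
\]
the inner product being over the hooks of $\lambda_o$.  For the same
reason
\[
\det(\gamma|V_\lambda)=\prod_o(-1)^{(|o|-1)|\lambda_o|}\,
t_o^{\,n(\lambda_o')-n(\lambda_o)}.
\]
The hook lengths of a partition $\lambda$ sum to
$|\lambda|+n(\lambda)+n(\lambda')$, so
\[
t^{|\lambda|}\sigma_\lambda(t)^2=
\frac{(-1)^{|\lambda|}\,t^{\,n(\lambda)-n(\lambda')}}
{\prod_h(1-t^h)(1-t^{-h})}.
\]
Taking the product over the orbits and using Lemma~\ref{lem:row}
gives~\eqref{eq:weight}.
\end{proof}

\subsection{The diagonal}\label{sec:diagonal}

Let $V_1$ and $V_2$ be the pullbacks of $V$ to $H\times H$, and let
$\Lambda$ act on $M=\Hom(V_1,V_2)$ by $u\cdot\xi=z^u\xi z^{-u}$.  Let
$\Phi\to\Lambda$ be the free group on generators $x_1$, $x_2$, and put
$\kappa=x_1x_2x_1^{-1}x_2^{-1}$.  Write $Z$ for the bundle of crossed
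homomorphisms $\Phi\to M$.  Evaluation on the generators identifies $Z$
with $M\oplus M$.  Consider the complex
\begin{equation}\label{eq:monad}
M\xrightarrow{d_0}Z\oplus V_2\oplus V_1^*\xrightarrow{d_1}M
\end{equation}
given by
\[
d_0\xi=\bigl(x\mapsto x\cdot\xi-\xi,\ \xi(1),\ 0\bigr),\qquad
d_1(\alpha,v,\phi)=\alpha(\kappa)+\phi\otimes1.
\]

\begin{lem}\label{lem:monad}
The cohomology of~\eqref{eq:monad} is a vector bundle $E$ of rank $2r$.
The zero scheme of the section $(0,1,0)$ of $E$ is the diagonal.  The
complex has a $\gamma$-equivariant structure for which this section is
invariant.
\end{lem}

\begin{proof}
A $\Lambda$-linear map $V_1\to V_2$ which kills $1$ is zero, so $d_0$ is
injective on every fiber.  We have
\[
\alpha(\kappa)=(1-x_2)\cdot\alpha(x_1)+(x_1-1)\cdot\alpha(x_2),
\]
so the cokernel of $d_1$ on $Z$ is the sheaf of coinvariants of $M$.
The elements $\phi\otimes1$ generate $M$ as a $\Lambda$-module, so $d_1$
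is surjective.  Hence $E$ is locally free of rank $2r$.

The section vanishes on a scheme over $H\times H$ exactly when there is
a $\Lambda$-linear map $\xi:V_1\to V_2$ there with $\xi(1)=1$.  Such a
map is surjective, hence an isomorphism, so it exists exactly when the
two ideals are equal.

The automorphisms $(x_1,x_2)\mapsto(x_1x_2,x_2)$ and
$(x_1,x_2)\mapsto(x_1,x_2x_1)$ of $\Phi$ fix $\kappa$, and their images
generate $SL_2(\Z)$.  So $\gamma$ lifts to an automorphism
$\tilde\gamma$ of $\Phi$ fixing $\kappa$.  Give $V_1^*$, $V_2$ and $M$
their natural equivariant structures, and let $\gamma$ act on $Z$ by
$(\gamma\alpha)(x)=\gamma\bigl(\alpha(\tilde\gamma^{-1}x)\bigr)$.  This
commutes with $d_0$ and $d_1$, and fixes the section.
\end{proof}

On $F^h$ the bundle $V$ carries the three automorphisms $z_1$, $z_2$ and
$\gamma$.  They define a map from $F^h$ to the quotient stack
$\mathcal M=GL_r^3/GL_r$, and so a ring homomorphism $\cW\to A^0(H)$.

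\begin{thm}\label{thm:wilson}
The groups $A^i(H)$ vanish for $i\ne0$.  The ring $A^0(H)$ is free as an
abelian group, and the map $\cW\to A^0(H)$ is surjective, with kernel
$I^\gamma$.  For every $f\in A^0(H)$ the number $\int f$ is an integer.
\end{thm}

\begin{proof}
Let $B\subset A^0(H\times H)$ be the image of $\cW\otimes\cW$.  It is a
subring.  Since $\Z[GL_r^3]$ and $\cW$ are flat over $\Z$, the ring of
functions on $\mathcal M\times\mathcal M$ is $\cW\otimes\cW$.  So $B$
contains every function pulled back from $\mathcal M\times\mathcal M$.
We claim that it contains the class $c$ of the diagonal.

For an equivariant vector bundle $N$ on $H\times H$ put
\[
P_N(s)=\det(1-s\gamma\,|\,N^*)\in A^0(H\times H)[s].
\]
This is multiplicative in exact sequences, since the corresponding
identity holds on the adjoint quotient of a parabolic subgroup.  The
diagonal has codimension $2r$ in the regular scheme $H\times H$.  By
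Lemma~\ref{lem:monad} the Koszul complex of the section is therefore an
equivariant resolution of $\cO_\Delta$, and
\[
c=P_E(1),\qquad
P_E(s)=P_Z(s)\,P_{V_2}(s)\,P_{V_1^*}(s)\,P_M(s)^{-2}.
\]
It is enough to show that the four polynomials on the right have
coefficients in $B$, for then so does the power series $P_M(s)^{-2}$.

On $F^h\times F^h$ the bundles $V_2$, $V_1^*$ and $M$, together with
their automorphisms $\gamma$, are pulled back from
$\mathcal M\times\mathcal M$.  The same holds for $Z=M\oplus M$.  Indeed
\[
(\gamma\alpha)(x_i)=\gamma\Bigl(\sum_jJ_{ij}\cdot\alpha(x_j)\Bigr),
\]
where $J\in GL_2(\Z[\Phi])$ is the matrix of Fox derivatives of
$\tilde\gamma^{-1}$, and this formula makes sense for any two triples of
invertible matrices.  This proves the claim.

Corollary~\ref{cor:split} now gives the vanishing, the freeness and the
surjectivity.  It also shows that an element of $A^0(H)$ is determined
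by its values on $F(\C)$, so the kernel is $I^\gamma$.  Finally
$\det(\gamma|V)$ is a unit of $A^0(H)$.  By~\eqref{eq:weight}, the last
assertion is Corollary~\ref{cor:split} applied to $f/\det(\gamma|V)$.
\end{proof}

\subsection{The main computation}

We now regard $A^0(H)$ as a ring of functions on the labels.  It remains
to find the basis elements in it, and we will exhibit each of them as
the trace of $\gamma$ on a coherent sheaf.

Let $\tilde H$ be the reduced fiber product of $H$ and $X^r$ over
$\Sym^rX$.  It is finite over $H$.  Let $\cP$ be the direct image of its
structure sheaf.  This is a coherent sheaf on $H$, which is a module
over $\Z[\Lambda^r]$ and is equivariant for
$\fS_r\times\langle\gamma\rangle$.  We need nothing about its behavior
in positive characteristic.  Over $\C$ we use the following theorem.

\begin{thm}[Haiman~{\cite[\S3]{Ha}}]\label{thm:haiman}
For the surface $\C^2$ the sheaf $\cP$ is locally free of rank $r!$.
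Its fiber at the monomial ideal $I_\lambda$ is a bigraded local ring
$\mathcal D_\lambda$, whose Frobenius series as an $\fS_r$-module is the
modified Macdonald polynomial $\tilde H_\lambda(q,t)$.  Here $q$ records
the degree in $y$ and $t$ the degree in $x$.
\end{thm}

When its two parameters are equal, Macdonald's integral form $J_\lambda$
is $\prod_h(1-q^h)\,s_\lambda$~\cite[VI.8]{Mac}.  In plethystic notation
this says that
\[
\tilde H_\lambda(q,q^{-1})=
s_\lambda\bigl[\mathsf X/(1-q)\bigr]\big/\sigma_\lambda(q).
\]
Let $w$ be a permutation of cycle type $\rho$, and let $\tau_t$ multiply
$x$ by $t^{-1}$ and $y$ by $t$.  Pairing the last formula with $p_\rho$
gives
\begin{equation}\label{eq:local}
\tr(w\tau_t\,|\,\mathcal D_\lambda)=G_\lambda(\rho;t).
\end{equation}

The construction of $\cP$ is local in the analytic topology, and takes
disjoint unions of supports to products.  So $\cP$ is locally free on
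$H_\C$.  Its fiber $\cP_\lambda$ at a label is a product of local rings,
one for each ordering $\bb\in\Omega^r$ of the support of $\lambda$,
counted with multiplicity.  The local ring at $\bb$ is
\begin{equation}\label{eq:fiber}
\bigotimes_o\bigotimes_{b\in o}\mathcal D_{\lambda_o},
\end{equation}
the factor indexed by $b$ being formed on the set of those $j$ with
$\bb_j=b$.

Let $\ba\in\Omega^r$, and choose a lift
$\tilde\ba\in\Lambda^r\otimes\Q$.  If
$g\in\fS_r\times\langle\gamma\rangle$ fixes $\ba$, then
$(1-g)\tilde\ba\in\Lambda^r$, and we put
\[
g_\ba=z^{(1-g)\tilde\ba}\circ g.
\]
Since $(1-g)+g(1-g')=1-gg'$, this defines an action of the stabilizer of
$\ba$ on $\cP$, covering its action on $H$.

\begin{prop}\label{prop:procesi}
Suppose that $g=w\gamma$ fixes $\ba$.  Let $m_1,\dots,m_l$ be the
lengths of the cycles of $w$, and let $a_i\in\Omega_{m_i}$ be the
coordinate of $\ba$ at a chosen point of the $i$th cycle.  Then
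\[
\tr(g_\ba\,|\,\cP_\lambda)=
\chi\Bigl(\prod_ip_{m_i}(a_i)\Bigr)(\lambda).
\]
\end{prop}

\begin{proof}
Only the orderings $\bb$ fixed by $g$ contribute to the trace.  A point
$\bb\in\Omega^r$ fixed by $g$ is determined by its coordinates
$b_i\in\Omega_{m_i}$ at the chosen points, and these are arbitrary.
With the notation of Lemma~\ref{lem:chi}, it is an ordering of the
support of $\lambda$ exactly when $|\rho_o|=|\lambda_o|$ for all $o$.

The automorphism $g$ preserves the powers of the maximal ideal
of~\eqref{eq:fiber}.  In computing the trace we may therefore replace
$z^{(1-g)\tilde\ba}$ by its value at $\bb$.  This value does not depend
on the lift, since $g$ fixes $\bb$.  Choose the lift whose coordinates
along the $i$th cycle are
$\tilde a_i,\gamma\tilde a_i,\dots,\gamma^{m_i-1}\tilde a_i$.  Then
$(1-g)\tilde\ba$ has the coordinate $(1-\gamma^{m_i})\tilde a_i$ at the
chosen point and vanishes on the rest of the cycle.
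By~\eqref{eq:forms} the value is
$\prod_i\langle a_i,b_i\rangle_{m_i}^{-1}$.

The automorphism $g$ permutes cyclically the factors of~\eqref{eq:fiber}
belonging to an orbit $o$.  Its trace on their tensor product is the
trace of $g^{|o|}$ on one of them.  There $w^{|o|}$ acts with cycle type
$\rho_o$, and $\gamma^{|o|}$ acts as $\tau_{t_o}$.  By~\eqref{eq:local}
the trace is $G_{\lambda_o}(\rho_o;t_o)$.  Summing over $\bb$ gives the
formula of Lemma~\ref{lem:chi}.
\end{proof}

\begin{cor}\label{cor:inside}
For every label $\mu$ the function $\chi[\mu]$ lies in $A^0(H)$.
\end{cor}

\begin{proof}
Index the coordinates of $X^r$ by the pairs $(a,j)$ with $a\in o$ and
$1\le j\le|\mu_o|$, and let $\ba$ have coordinate $a$ at $(a,j)$.  The
stabilizer of $\ba$ in $\fS_r$ is
$\fS_\ba=\prod_o\prod_{a\in o}\fS_{|\mu_o|}$.  The permutation
$w_0(a,j)=(\gamma a,j)$ normalizes $\fS_\ba$, and $w_0\gamma$ fixes
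$\ba$.  Let $L_o$ be an integral representation of $\fS_{|\mu_o|}$ with
character $\psi^{\mu_o}$.  Let $\fS_\ba$ act on
$L=\bigotimes_o\bigotimes_{a\in o}L_o$ factor by factor, and let
$w_0\gamma$ act by permuting the factors.  With the action
$g\mapsto g_\ba$ on $\cP$, the sheaf
\[
\cE_\mu=(L\otimes\cP)^{\fS_\ba}
\]
is coherent, and $w_0\gamma$ makes it $\gamma$-equivariant.

Over $\C$ it is a direct summand of a vector bundle.  So the value of
$\tr(\gamma|\cE_\mu)$ at $\lambda$ is
\[
\frac1{|\fS_\ba|}\sum_{w\in\fS_\ba w_0}
\tr(w\gamma\,|\,L)\,\tr\bigl((w\gamma)_\ba\,|\,\cP_\lambda\bigr).
\]
For such a $w$, let $w_o\in\fS_{|\mu_o|}$ be the permutation induced by
$w^{|o|}$ over a chosen point of $o$.  As $w$ varies, $(w_o)$ is
equidistributed in $\prod_o\fS_{|\mu_o|}$.  The first trace is
$\prod_o\psi^{\mu_o}(w_o)$.  A cycle of $w_o$ of length $j$ corresponds
to a cycle of $w$ of length $j|o|$ lying over $o$.  By
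Proposition~\ref{prop:procesi}, the second trace is therefore the value
at $\lambda$ of $\chi(\prod_op_{\rho(w_o)})$, where $\rho(w_o)$ is the
cycle type.  Frobenius' formula for the Schur functions now gives
\[
\tr(\gamma|\cE_\mu)=\chi\Bigl(\prod_os_{\mu_o}\Bigr)=\pm\chi[\mu].
\qedhere
\]
\end{proof}

\begin{thm}\label{thm:basis}
The map $\chi$ is an isomorphism of $\Ver_r(\gamma)$ onto $A^0(H)$.  In
particular $\Ver_r(\gamma)$ is closed under the Verlinde product, and
the numbers~\eqref{eq:verlinde} are integers.
\end{thm}

\begin{proof}
The map is injective, and its image lies in $A^0(H)$ by
Corollary~\ref{cor:inside}.  Let $f\in A^0(H)$, and write
$f=\sum_\mu f_\mu\chi[\mu]$ with $f_\mu\in\C$.  By~\eqref{eq:orth},
$f_\mu=\int f\chi[\mu^*]$.  The integrand belongs to the ring $A^0(H)$,
so $f_\mu$ is an integer by Theorem~\ref{thm:wilson}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

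\begin{rem}
The geometry determines the basis as well as the ring.  The trace $\int$
is given by~\eqref{eq:weight}, and complex conjugation takes $\chi[\mu]$
to $\chi[\mu^*]$.  By~\eqref{eq:orth}, the elements $\pm\chi[\mu]$ are
the only solutions in $A^0(H)$ of $\int f\bar f=1$.
\end{rem}

\subsection{Consequences}

\begin{cor}
Suppose that $\tr\gamma=n+2$ with $n$ odd and positive, and let $R$ be
the fusion ring of the matrix~\eqref{eq:EG} for the groups
$A_\pm=\ker(\gamma\mp1)$.  Then, for $r=2$, the ring $R$ is the subring
of $A^0(H)$ invariant under translation by $A_+$, and
$A^0(H)\approx\Z[A_+]\otimes R$.  For
$\gamma=\left(\begin{smallmatrix}10&3\\3&1\end{smallmatrix}\right)$, $R$
is the Verlinde ring of the center of the Haagerup category.
\end{cor}

\begin{proof}
Let $\Sigma\mu\in\Omega_1=A_+$ be the sum of the points of $\mu$,
counted with multiplicity.  For $a\in\Omega_m$ and $b\in\Omega_1$ we
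have
$\langle a,b\rangle_m=\langle a+\gamma a+\dots+\gamma^{m-1}a,b\rangle_1$.
By Lemma~\ref{lem:chi}, translation by $b$ therefore multiplies
$\chi[\mu]$ by $\langle\Sigma\mu,b\rangle_1^{-1}$.  Thus $A^0(H)$ is
graded by $A_+$, and the invariant subring is spanned by the labels with
$\Sigma\mu=0$.  Since $n$ is odd, the elements $\det(z^u|V)$ form a
group of units with one member in each degree.  This gives the tensor
decomposition.

For the same reason every translation orbit of labels contains exactly
one with sum zero, and $\Omega_2=A_+\oplus A_-$.  The basis elements
with sum zero are
\[
\one,\mathsf b=\tfrac12\bigl(p_1(0)^2\pm p_2(0)\bigr),\qquad
\mathsf c_a=p_1(a)p_1(-a),\qquad \mathsf d_b=-p_2(b).
\]
We have $\delta_1^2=n$ and $\delta_2^2=n(n+4)$.  By~\eqref{eq:ST} the
corresponding submatrix of $\delta_1S$ is~\eqref{eq:EG}, with
$\beta_+=\langle\ ,\ \rangle_1^2$ and $\beta_-=\langle\ ,\ \rangle_2$.
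The last assertion follows from Example~\ref{eg:two}.
\end{proof}

\begin{cor}
Let $r=2$, and suppose that $\gamma\not\equiv\pm1$ modulo every prime.
Then $\Spec\Ver_2(\gamma)$ is the ordinary fixed scheme of $\gamma$ on
$H$, and it is a local complete intersection.
\end{cor}

\begin{proof}
The fibers of $H\to\Sym^2X$ are points or projectivized tangent planes.
By hypothesis $\gamma$ acts non-trivially on each invariant fiber of the
second kind.  So $F$ is quasi-finite and proper, hence finite over $\Z$.
It is locally cut out by four equations in a regular scheme of dimension
five, and these must form a regular sequence.  Thus $F^h=F$.
\end{proof}

\begin{cor}
For every $m\ge1$, restriction of functions from the fixed points of
$\gamma^m$ to those of $\gamma$ is a ring homomorphism
$\Ver_r(\gamma^m)\to\Ver_r(\gamma)$.
\end{cor}

\begin{proof}
A Wilson line in $z_1$, $z_2$ and $\gamma^m$ is a Wilson line in $z_1$,
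$z_2$ and $\gamma$.
\end{proof}

We end by returning to loop groups.  For the twisting $\tau$ of
Example~\ref{eg:loop}, the computation of~\cite[\S4.2]{FHT} identifies
$K^{\tau+r}_{U(r)}(U(r))$ with the group of alternating functions on
$(\Z/k)^r$.  The space $\Theta_k$ of theta functions of level $k$ has a
standard basis indexed by $\Z/k$, so
\[
K^{\tau+r}_{U(r)}(U(r))\otimes\C\approx{\textstyle\bigwedge^r}\Theta_k.
\]
The modular group acts projectively on $\Theta_k$.  We let $\gamma$ act
by the operator $\Gamma_k$, whose phase is fixed in the appendix.  Call
a label \emph{generic} if each of its partitions has at most one column.

\begin{thm}\label{thm:recip}
For all $r,k\ge1$,
\[
\tr\bigl(\gamma\,\big|\,K^{\tau+r}_{U(r)}(U(r))\otimes\C\bigr)
=\sum_{\lambda\ \mathrm{generic}}S_{\one\lambda}\,\theta_\lambda^k.
\]
\end{thm}

\begin{proof}
Put $y_o=(-1)^{|o|-1}q_{|o|}(o)^ks^{|o|}$.  By
Proposition~\ref{prop:gauss},
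\[
\det(1+s\Gamma_k)
=\exp\sum_m\frac{(-1)^{m-1}s^m}{m\delta_m}\sum_{a\in\Omega_m}q_m(a)^k
=\prod_o\exp\sum_j\frac{(-1)^{j-1}y_o^j}{j\,\delta_{j|o|}}.
\]
The factor indexed by $o$ is a generating series of elementary symmetric
functions, and equals
$\sum_j\epsilon^{-j|o|/2}\sigma_{(1^j)}(t_o)\,y_o^j$.  Now take the
coefficient of $s^r$ and use Lemma~\ref{lem:row}.
\end{proof}

\begin{rem}
For $r=2$ the generic labels are the non-invertible ones.  Suppose that
$(S,T)$ is the modular datum of the center of a spherical near-group
category, of the kind studied in~\cite{Iz,EG14}.  Its non-invertible
simple object occurs once in each non-invertible simple object of the
center.  By the formula of Ng and Schauenburg~\cite{NS}, the right side
of Theorem~\ref{thm:recip} is then the $k$th Frobenius--Schur indicator
of that object.
\end{rem}

\appendix

\section{Theta functions}

We evaluate here the Gauss sums of the forms $q_m$.  The result is the
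trace formula for a quantized automorphism of the torus, which in one
form or another is well known~\cite{Ke,Je}.  We include a proof because
we need its phase for all powers of $\gamma$ at once.

Let $\mathcal L$ be the Hermitian line bundle on $\R^2/\Lambda$ whose
sections are the functions on $\R^2$ with
\[
f(x+l)=(-1)^{Q(l)}e\bigl(\tfrac12\omega(x,l)\bigr)f(x),
\qquad l\in\Lambda.
\]
Since $Q$ and $\omega$ are invariant, $\gamma$ acts on $\mathcal L$ by
$(\gamma f)(x)=f(\gamma^{-1}x)$.

\begin{lem}\label{lem:fiber}
For $a\in\Omega_m$, the element $\gamma^m$ acts on the fiber of
$\mathcal L$ at $a$ by $q_m(a)$.
\end{lem}

\begin{proof}
With $u=(\gamma^m-1)\tilde a$ we have
\[
f(\tilde a)=(\gamma^mf)(\tilde a+u)
=(-1)^{Q(u)}e\bigl(\tfrac12\omega(\tilde a,u)\bigr)(\gamma^mf)(\tilde a).
\qedhere
\]
\end{proof}

The operators $(\varrho(y)f)(x)=e(\tfrac k2\omega(x,y))f(x+y)$ define a
unitary representation of the real Heisenberg group on the sections of
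$\mathcal L^k$, and $\gamma\varrho(y)\gamma^{-1}=\varrho(\gamma y)$.  By
the Stone--von Neumann theorem
\[
L^2(\R^2/\Lambda;\mathcal L^k)\approx L^2(\R)\otimes\Theta_k.
\]
The multiplicity space $\Theta_k$ is the $k$-dimensional space of theta
functions of level $k$.  Choose the model $L^2(\R)$ in which the
$\epsilon^{-1}$-eigenline of $\gamma$ acts by translations and the
$\epsilon$-eigenline by multiplications.  The unitary operator
$(U\phi)(s)=\epsilon^{1/2}\phi(\epsilon s)$ then conjugates $\varrho(y)$
to $\varrho(\gamma y)$.  Hence $\gamma=U\otimes\Gamma_k$ for a unique
unitary operator $\Gamma_k$ on $\Theta_k$.

\begin{prop}\label{prop:gauss}
For all $k,m\ge1$,
\[
\sum_{a\in\Omega_m}q_m(a)^k=\delta_m\tr\Gamma_k^m.
\]
\end{prop}

\begin{proof}
Let $\nabla_1$, $\nabla_2$ be the derivatives of $\varrho$ along the two
eigenlines.  After rescaling, the Laplacian
$\square=-\nabla_1^2-\nabla_2^2$ corresponds to $\mathsf h\otimes1$,
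where $\mathsf h=-d^2/ds^2+s^2$.  So
\[
\tr\bigl(\gamma^me^{-t\square}\bigr)
=\tr\bigl(U^me^{-t\mathsf h}\bigr)\tr\Gamma_k^m.
\]
The fixed points of $\gamma^m$ on the torus are non-degenerate.  As
$t\to0$ the heat kernel tends to the delta function of the diagonal, and
by Lemma~\ref{lem:fiber} the left side tends to
\[
\sum_{a\in\Omega_m}\frac{q_m(a)^k}{|\det(1-\gamma^m)|}
=\frac{\eta^m}{\delta_m^2}\sum_{a\in\Omega_m}q_m(a)^k.
\]
Mehler's formula gives
\[
\tr\bigl(U^me^{-t\mathsf h}\bigr)=
\epsilon^{m/2}\bigl((1+\epsilon^{2m})\cosh2t-2\epsilon^m\bigr)^{-1/2},
\]
which tends to $\epsilon^{m/2}/|\epsilon^m-1|=\eta^m/\delta_m$.  The
proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFN} D.~Ben-Zvi, J.~Francis, and D.~Nadler, \emph{Integral
transforms and Drinfeld centers in derived algebraic geometry}, J. Amer.
Math. Soc. \textbf{23} (2010), 909--966.

\bibitem{BN} D.~Ben-Zvi and D.~Nadler, \emph{Nonlinear traces},
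arXiv:1305.7175.

\bibitem{BFM} R.~Bezrukavnikov, M.~Finkelberg, and I.~Mirkovi\'c,
\emph{Equivariant homology and $K$-theory of affine Grassmannians and
Toda lattices}, Compos. Math. \textbf{141} (2005), 746--768.

\bibitem{CGK} G.~Y. Cho, D.~Gang, and H.-C. Kim, \emph{M-theoretic
genesis of topological phases}, J. High Energy Phys. (2020), no.~11,
115.

\bibitem{Do} S.~Donkin, \emph{Invariants of several matrices}, Invent.
Math. \textbf{110} (1992), 389--401.

\bibitem{ES} G.~Ellingsrud and S.~A. Str\o mme, \emph{Towards the Chow
ring of the Hilbert scheme of $\mathbb P^2$}, J. Reine Angew. Math.
\textbf{441} (1993), 33--44.

\bibitem{Ev} D.~E. Evans, \emph{Haagerup--Izumi modular data from
hyperbolic words: S-fold TQFTs, central charge, torsion and the Bethe
vacua}, arXiv:2610.18512.

\bibitem{EG09} D.~E. Evans and T.~Gannon, \emph{Modular invariants and
twisted equivariant $K$-theory}, Commun. Number Theory Phys. \textbf{3}
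(2009), 209--296.

\bibitem{EG11} D.~E. Evans and T.~Gannon, \emph{The exoticness and
realisability of twisted Haagerup--Izumi modular data}, Comm. Math.
Phys. \textbf{307} (2011), 463--512.

\bibitem{EG14} D.~E. Evans and T.~Gannon, \emph{Near-group fusion
categories and their doubles}, Adv. Math. \textbf{255} (2014), 586--640.

\bibitem{Fo} J.~Fogarty, \emph{Algebraic families on an algebraic
surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem{FHT} D.~S. Freed, M.~J. Hopkins, and C.~Teleman, \emph{Loop
groups and twisted $K$-theory I}, J. Topol. \textbf{4} (2011), 737--798.

\bibitem{GK} D.~Gang and D.~Kim, \emph{Generalized non-unitary
Haagerup--Izumi modular data from 3D S-fold SCFTs}, J. High Energy Phys.
(2023), no.~3, 185.

\bibitem{GSY} T.~Gannon, A.~Schopieray, and H.~Yadav, \emph{On
Haagerup--Izumi fusion categories}, arXiv:2609.25185.

\bibitem{GRW} S.~Garoufalidis, D.~Radchenko, and C.~Wheeler, \emph{Real
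quadratic fields and finite quantum dilogarithms II: traces of quantum
modular cocycles}, arXiv:2611.12257.

\bibitem{Ha} M.~Haiman, \emph{Hilbert schemes, polygraphs and the
Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14}
(2001), 941--1006.

\bibitem{HRW} S.-M. Hong, E.~Rowell, and Z.~Wang, \emph{On exotic
modular tensor categories}, Commun. Contemp. Math. \textbf{10} (2008),
1049--1074.

\bibitem{HSS} M.~Hoyois, S.~Scherotzke, and N.~Sibilla, \emph{Higher
traces, noncommutative motives, and the categorified Chern character},
Adv. Math. \textbf{309} (2017), 97--154.

\bibitem{Hu} T.-C. Huang, \emph{Cyclic Haagerup--Izumi fusion categories
at every odd order}, arXiv:2609.15986.

\bibitem{Iz} M.~Izumi, \emph{The structure of sectors associated with
Longo--Rehren inclusions II: examples}, Rev. Math. Phys. \textbf{13}
(2001), 603--674.

\bibitem{Je} L.~C. Jeffrey, \emph{Chern--Simons--Witten invariants of
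lens spaces and torus bundles, and the semiclassical approximation},
Comm. Math. Phys. \textbf{147} (1992), 563--604.

\bibitem{Ke} J.~P. Keating, \emph{The cat maps: quantum mechanics and
classical motion}, Nonlinearity \textbf{4} (1991), 309--341.

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, second ed., Oxford University Press, 1995.

\bibitem{Na98} H.~Nakajima, \emph{Quiver varieties and Kac--Moody
algebras}, Duke Math. J. \textbf{91} (1998), 515--560.

\bibitem{Na99} H.~Nakajima, \emph{Lectures on Hilbert schemes of points
on surfaces}, University Lecture Series, vol.~18, Amer. Math. Soc.,
1999.

\bibitem{NS} S.-H. Ng and P.~Schauenburg, \emph{Frobenius--Schur
indicators and exponents of spherical categories}, Adv. Math.
\textbf{211} (2007), 34--71.

\bibitem{Lie} \emph{On modular data of Lie type}, preprint,
arXiv:2612.51131.

\bibitem{Po} A.~Polishchuk, \emph{Lefschetz type formulas for
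dg-categories}, Selecta Math. \textbf{20} (2014), 885--928.

\bibitem{RW} D.~Radchenko and C.~Wheeler, \emph{Real quadratic fields
and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem{Te} C.~Teleman, \emph{The Haagerup TQFT is not a gauge theory},
preprint.

\bibitem{TT} R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic
$K$-theory of schemes and of derived categories}, The Grothendieck
Festschrift, Vol.~III, Birkh\"auser, 1990, pp.~247--435.

\end{thebibliography}

\end{document}
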